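\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\ddim}{\underline{dim}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\begin{document}

\title{Null cones of prehomogeneous quiver representation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a prehomogeneous dimension vector of an acyclic quiver with $n$ vertices. We prove that the null cone of the semi-invariants in dimension $N\alpha$ is a complete intersection for $N\ge n-2$, reduced and irreducible for $N\ge n-1$, and normal for $N\ge n$. All three bounds are optimal. Bounds independent of $\alpha$ were previously known for tame quivers. The proof rests on a Lefschetz type theorem for invariant subvarieties of small codimension, valid for arbitrary dimension vectors.

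We also show that the null cone has rational singularities for large $N$, and that for this property no bound can depend on the quiver alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver without oriented cycles. A dimension vector $\alpha$ is called prehomogeneous if $\GL(\alpha)$ has a dense orbit in the space $\Rep(Q,\alpha)$ of complex representations. This orbit consists of the representations isomorphic to a rigid one,
\begin{equation}\label{generic}
T_1^{\lambda_1}\oplus\dots\oplus T_r^{\lambda_r},
\end{equation}
where the $T_i$ are pairwise non-isomorphic indecomposables. The ring of semi-invariants is then a polynomial ring $\CC[f_1,\dots,f_m]$, and $m+r$ is the number of vertices in the support of $\alpha$ \cite{SK77,Sch91}. The \emph{null cone} $Z(Q,\alpha)$ is the subscheme defined by $f_1,\dots,f_m$. It has codimension $m$ exactly when the coordinate ring of $\Rep(Q,\alpha)$ is free over the semi-invariants.

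Chang and Weyman \cite{CW04} proved this freeness for quivers of type $A$. It fails in type $D_4$, but Riedtmann and Zwara \cite{RZ03} showed that the null cone is always an irreducible complete intersection once the $\lambda_i$ exceed a bound depending on $T_1,\dots,T_r$. L\H{o}rincz \cite{Lor21} proved that it eventually becomes reduced too. This leaves two questions:
\begin{enumerate}
\item\label{qa} How large must the multiplicities be? Is there a bound independent of $T_1,\dots,T_r$?
\item\label{qb} Does the null cone have rational singularities for large multiplicities?
\end{enumerate}

For tame quivers, Riedtmann and Zwara \cite{RZ04} answered question~\eqref{qa}: multiplicities at least $3$ give a complete intersection, and multiplicities at least $4$ an irreducible one. To our knowledge no bound independent of the $T_i$ was known for general wild quivers. Theorem~\ref{null} and Example~\ref{star} give the following answer.

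\begin{thm}\label{A}
Let $\alpha$ be prehomogeneous and $\lambda=\min_i\lambda_i$. Then $Z(Q,\alpha)$ is
\begin{enumerate}
\item a complete intersection of codimension $m$ if $\lambda\ge m-1$,
\item reduced and irreducible if $\lambda\ge m$,
\item normal if $\lambda\ge m+1$.
\end{enumerate}
For each $m\ge3$, none of these bounds can be lowered.
\end{thm}

\begin{cor}
Let $Q$ have $n$ vertices and let $\alpha$ be prehomogeneous. Then $\Rep(Q,N\alpha)$ is a cofree $\SL(N\alpha)$-module for $N\ge n-2$. Its null cone is reduced and irreducible for $N\ge n-1$, and normal for $N\ge n$.
\end{cor}

For arbitrary multiplicities, Proposition~\ref{count} gives a formula for the dimension of the null cone and the number of its components of that dimension.

Theorem~\ref{A} comes from a statement that needs no dense orbit, proved in slightly greater generality as Theorem~\ref{lefschetz}.

\begin{thm}\label{B}
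Let $\alpha$ be sincere and let $U\subseteq\Rep(Q,\alpha)$ be an invariant open set whose complement has codimension at least $2$. Then every closed invariant subvariety of $\Rep(Q,N\alpha)$ of codimension at most $N$ contains a direct sum of $N$ points of $U$.
\end{thm}

We prove this by restricting the equivariant class of the subvariety. The use of such restrictions to detect incidences, together with positivity of weights, is familiar from work of Feh\'er and Patakfalvi \cite{FP09}. In Theorem~\ref{main} we deduce the three bounds of Theorem~\ref{A} for any $m$ distinct irreducible determinantal semi-invariants. A related result for $m=1$ is the eventual irreducibility of determinants of irreducible linear pencils, due to Helton, Klep and Vol\v{c}i\v{c} \cite{HKV18}.

L\H{o}rincz \cite{Lor21} approached question~\eqref{qb} through Bernstein--Sato polynomials. He obtained criteria for rational singularities and verified them for the orbit closures of codimension one of Dynkin quivers. Using Musta\c{t}\u{a}'s criterion in terms of jet schemes instead, we prove the following in Theorem~\ref{rational} and Example~\ref{three}.

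\begin{thm}
For fixed $T_1,\dots,T_r$, the null cone has rational singularities if all $\lambda_i$ are large enough. On the other hand, there is a quiver with three vertices such that, for every $N\ge3$, some prehomogeneous $\alpha$ has a null cone $Z(Q,N\alpha)$ which is normal but does not have rational singularities.
\end{thm}

The bound in the first statement is explicit, but we do not claim that it is optimal.

\section{Invariant subvarieties of small codimension}

\subsection{Representation spaces}

Throughout, $Q=(Q_0,Q_1,s,t)$ has no oriented cycles. For a dimension vector $\gamma$, the group $\GL(\gamma)=\prod_{i\in Q_0}\GL_{\gamma_i}(\CC)$ acts by base change on
\[
\Rep(Q,\gamma)=\bigoplus_{a\in Q_1}\Hom(\CC^{\gamma_{sa}},\CC^{\gamma_{ta}}),
\]
and the scalars $\CC^*\subseteq\GL(\gamma)$ act trivially. We call $\gamma$ \emph{sincere} if all $\gamma_i$ are positive. Subvarieties are irreducible. Since $\GL(\gamma)$ is connected, the components of an invariant closed set are invariant.

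Choose integers $h_i$ with $h_{ta}>h_{sa}$ for all arrows $a$. The one-parameter subgroup
\begin{equation}\label{psg}
\CC^*\to\GL(\gamma),\qquad z\mapsto(z^{h_i})_{i\in Q_0},
\end{equation}
acts on $\Rep(Q,\gamma)$ with positive weights.

We repeatedly use the following standard fact. If $\iota\colon W\to V$ is a morphism of smooth varieties and $Y\subseteq V$ is a closed subvariety of codimension $c$, then each component of $\iota^{-1}(Y)$ has codimension at most $c$ in $W$.

\subsection{Equivariant classes}

Cohomology has rational coefficients. The ring $H^*_{\GL(\gamma)}(\Rep(Q,\gamma))=H^*(B\GL(\gamma))$ is generated by classes $p_{i,k}$ of degree $2k$, for $i\in Q_0$ and $k\ge1$. Here $p_{i,k}$ is the sum of the $k$th powers of the Chern roots of the tautological bundle at $i$. An invariant closed subvariety $Y$ of codimension $c$ has a class $[Y]$ of degree $2c$, which restricts to zero on the complement of $Y$.

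\begin{lem}\label{nonzero}
The class $[Y]$ is not zero.
\end{lem}

\begin{proof}
Restrict to the subgroup \eqref{psg} and write $H^*(B\CC^*)=\QQ[u]$. A Gr\"obner degeneration replaces $Y$ by a non-empty union of coordinate subspaces with positive multiplicities, without changing its class (see \cite[Ch.~8]{MS05}). The class of each of these subspaces is $u^c$ times the product of its normal weights, and these weights are positive.
\end{proof}

Now let $\alpha$ be sincere, and let $U\subseteq\Rep(Q,\alpha)$ be an invariant open set whose complement has codimension at least $2$. Set $A=H^*_{\GL(\alpha)}(U)$ and denote by $a_{i,k}\in A$ the restriction of $p_{i,k}$.

\begin{lem}\label{independent}
The classes $a_{i,k}$, for $i\in Q_0$ and $k\ge1$, are linearly independent.
\end{lem}

\begin{proof}
We may treat each degree separately. By the hypothesis on $U$, restriction to $U$ is an isomorphism in degree $2$. As $\alpha$ is sincere, the $a_{i,1}$ are therefore independent.

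Since scalars act trivially on $U$, the multiplication $\CC^*\times\GL(\alpha)\to\GL(\alpha)$ induces a ring homomorphism $A\to\QQ[u]\otimes A$. It adds $u$ to every Chern root, so
\[
a_{i,k}\mapsto\alpha_iu^k+\sum_{l=1}^k\binom kl u^{k-l}a_{i,l}.
\]
Apply it to a relation $\sum_ic_ia_{i,k}=0$ and take the coefficient of $u^{k-1}$. This gives $k\sum_ic_ia_{i,1}=0$, so all $c_i$ vanish.
\end{proof}

\subsection{Direct sums}

\begin{thm}\label{lefschetz}
Let $\alpha$ and $U$ be as above, let $N\ge1$, and let $R$ be any representation of $Q$. Set $\gamma=N\alpha+\ddim R$. Then every closed invariant subvariety $Y\subseteq\Rep(Q,\gamma)$ of codimension at most $N$ meets the image of
\begin{equation}\label{iota}
\iota\colon U^N\to\Rep(Q,\gamma),\qquad(X_1,\dots,X_N)\mapsto X_1\oplus\dots\oplus X_N\oplus R.
\end{equation}
\end{thm}

\begin{proof}
The map $\iota$ is equivariant for the block diagonal inclusion of $\GL(\alpha)^N$ in $\GL(\gamma)$ which is the identity on the last block. So it induces
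\[
\iota^*\colon H^*(B\GL(\gamma))\to A^{\otimes N},\qquad
p_{i,k}\mapsto\sum_{\nu=1}^N1^{\otimes(\nu-1)}\otimes a_{i,k}\otimes1^{\otimes(N-\nu)}.
\]
If $Y$ misses the image of $\iota$, then $\iota^*[Y]=0$. We show that this is impossible.

Write $[Y]$ as a polynomial $F$ in the $p_{i,k}$, homogeneous for the cohomological degree. By Lemma~\ref{nonzero}, $F\ne0$. Let $e$ be its ordinary degree, for which every $p_{i,k}$ has degree $1$. Then $e\le N$.

As $U$ is connected, $A=\QQ\oplus A^+$, where $A^+$ is the part of positive degree. Consider the resulting projection
\[
\pi\colon A^{\otimes N}\to(A^+)^{\otimes e}\otimes\QQ^{\otimes(N-e)}.
\]
The image under $\iota^*$ of a monomial of degree less than $e$ is a sum of tensors with fewer than $e$ factors in $A^+$, so $\pi$ kills it. For a monomial of degree $e$ we have
\[
\pi\iota^*(p_{i_1,k_1}\cdots p_{i_e,k_e})=\sum_{\sigma\in\mathfrak S_e}a_{i_{\sigma(1)},k_{\sigma(1)}}\otimes\dots\otimes a_{i_{\sigma(e)},k_{\sigma(e)}}.
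\]
By Lemma~\ref{independent}, the tensors belonging to distinct monomials are linearly independent. Hence $\pi\iota^*[Y]\ne0$.
\end{proof}

\section{Zero sets of semi-invariants}

\subsection{Determinantal semi-invariants}

For representations $X$ and $S$, the map
\begin{equation}\label{ringel}
\bigoplus_{i\in Q_0}\Hom(X_i,S_i)\to\bigoplus_{a\in Q_1}\Hom(X_{sa},S_{ta}),\qquad(\phi_i)\mapsto(\phi_{ta}X_a-S_a\phi_{sa}),
\end{equation}
has kernel $\Hom_Q(X,S)$ and cokernel $\Ext_Q(X,S)$. Its index is $\langle\ddim X,\ddim S\rangle$, where
\[
\langle\gamma,\beta\rangle=\sum_{i\in Q_0}\gamma_i\beta_i-\sum_{a\in Q_1}\gamma_{sa}\beta_{ta}.
\]
If $\langle\gamma,\ddim S\rangle=0$, the determinant of \eqref{ringel} is Schofield's semi-invariant $c_S$ on $\Rep(Q,\gamma)$. We record two consequences of the definition. First, the character of $c_S$ is $\prod_i\det(g_i)^{w_i}$, with a weight $w$ that depends only on $S$ and not on $\gamma$. Second,
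\begin{equation}\label{mult}
c_S(X\oplus X')=\pm c_S(X)c_S(X')
\end{equation}
whenever the right hand side is defined.

\begin{thm}\label{main}
Let $\alpha$ be sincere. Let $S_1,\dots,S_m$ be representations with $\langle\alpha,\ddim S_j\rangle=0$ such that the $c_j=c_{S_j}$ are pairwise non-proportional irreducible polynomials on $\Rep(Q,\alpha)$. Let $R$ satisfy $\Hom_Q(R,S_j)=0=\Ext_Q(R,S_j)$ for all $j$. For $N\ge1$, let $Z$ be the subscheme of $V=\Rep(Q,N\alpha+\ddim R)$ defined by $c_1,\dots,c_m$.
\begin{enumerate}
\item\label{ma} If $N\ge m-1$, then $Z$ is a complete intersection of codimension $m$.
\item\label{mb} If $N\ge m$, then $Z$ is reduced and irreducible.
\item\label{mc} If $N\ge m+1$, then $Z$ is normal.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U\subseteq\Rep(Q,\alpha)$ be the complement of the singular locus of the reduced hypersurface $c_1\cdots c_m=0$. Theorem~\ref{lefschetz} applies to $U$. The zero sets $D_j\subset U$ of the $c_j$ are smooth, irreducible and pairwise disjoint. Write $D=\bigcup_jD_j$. By \eqref{mult}, the map \eqref{iota} satisfies
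\begin{equation}\label{product}
c_j\circ\iota=\text{(non-zero constant)}\cdot\prod_{\nu=1}^Nc_j(X_\nu).
\end{equation}
Thus $\iota^{-1}(Z)$ is the union of the sets
\[
W_\sigma=\{(X_\nu)\in U^N\mid X_{\sigma(j)}\in D_j\text{ for all }j\},
\]
where $\sigma$ runs through the injections $\{1,\dots,m\}\to\{1,\dots,N\}$. Each $W_\sigma$ is irreducible of codimension $m$. Call a point of $\iota^{-1}(Z)$ \emph{ordinary} if exactly $m$ of its entries lie in $D$. At an ordinary point the functions \eqref{product} have independent differentials, so the scheme $Z$ is smooth at its image.

\eqref{ma} The $c_j$ are homogeneous of positive degree for \eqref{psg}, so $0\in Z$. Every component of $Z$ has codimension at most $m$. Suppose that a component $Y$ has codimension $c\le m-1\le N$. By Theorem~\ref{lefschetz}, $\iota^{-1}(Y)$ is not empty, so it has codimension at most $c$. This is impossible, since it lies in the union of the $W_\sigma$.

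\eqref{mb} Let $Y$ be a component of $Z$. It has codimension $m\le N$, so $\iota^{-1}(Y)$ is non-empty of codimension at most $m$. It therefore contains some $W_\sigma$. Permutations of the summands come from the group acting on $V$, so it contains every $W_\sigma$. Hence all components of $Z$ pass through the image of any given ordinary point, where $Z$ is smooth. It follows that $Z$ is irreducible and generically reduced. Being a complete intersection, it is reduced.

\eqref{mc} By Serre's criterion we must exclude a component $Y$ of the singular locus of $Z$ having codimension $m+1$ in $V$. For such a $Y$, the set $\iota^{-1}(Y)$ is non-empty of codimension at most $m+1$, and it contains no ordinary point. The non-ordinary points of $\iota^{-1}(Z)$ form a finite union of irreducible sets of codimension $m+1$. Each of these is obtained by prescribing, for $m+1$ of the entries, the $D_j$ in which they lie, with every $j$ occurring. So $\iota^{-1}(Y)$ contains one of these sets. After renumbering the $S_j$ and permuting summands, $Y$ contains a point
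\[
P_1\oplus P_1\oplus P_2\oplus\dots\oplus P_m\oplus R',
\]
with $P_j\in D_j$ and $c_j(R')\ne0$ for all $j$.

Choose $\xi_j\in\Rep(Q,\alpha)$ transversal to $D_j$ at $P_j$. Define a map $\kappa$ from $\Mat_{2\times2}(\CC)\times\CC^{m-1}$ to $V$ by
\[
\kappa(B,y_2,\dots,y_m)=(P_1\otimes I_2+\xi_1\otimes B)\oplus\bigoplus_{j=2}^m(P_j+y_j\xi_j)\oplus R'.
\]
Put $g_j(y)=c_j(P_1+y\xi_1)$. Then
\[
c_j(P_1\otimes I_2+\xi_1\otimes B)=\pm\det g_j(B).
\]
Indeed, this holds for diagonal $B$ by \eqref{mult}, and both sides are polynomials invariant under conjugation by $\SL_2(\CC)$. Now $g_1$ has a simple zero at $0$, and $g_j(0)\ne0$ for $j\ge2$. Near the origin, the functions $c_j\circ\kappa$ therefore agree up to units with
\[
\det B,\ y_2,\ \dots,\ y_m.
\]
These have independent differentials at every common zero except the origin. So the origin is an isolated point of $\kappa^{-1}(Y)$. But the source of $\kappa$ has dimension $m+3$, so each component of $\kappa^{-1}(Y)$ has dimension at least $2$. This is a contradiction.
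\end{proof}

\subsection{The prehomogeneous case}

From now on $\alpha$ is prehomogeneous, with generic representation \eqref{generic}. After deleting vertices we may assume that it is sincere. Put
\[
V=\Rep(Q,\alpha),\quad Z=Z(Q,\alpha),\quad T=T_1\oplus\dots\oplus T_r,\quad\lambda=\min_i\lambda_i.
\]
Denote by $T^\perp$ the category of all $M$ with $\Hom_Q(T,M)=0=\Ext_Q(T,M)$, and define ${}^\perp T$ dually. These categories are closed under kernels, cokernels and extensions. We use the following results of Schofield \cite[\S2 and Thm.~4.3]{Sch91}; for the first, see also \cite{GL91}.

\begin{thm}\label{schofield}
Let $m=\#Q_0-r$.
\begin{enumerate}
\item\label{sa} For any rigid representation with $r$ non-isomorphic indecomposable summands, each of its two perpendicular categories is equivalent to the category of representations of a quiver with $m$ vertices and no oriented cycles.
\item If $S_1,\dots,S_m$ are the simple objects of $T^\perp$, then the $f_j=c_{S_j}$ are algebraically independent generators of $\SI(Q,\alpha)=\CC[V]^{\SL(\alpha)}$.
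\end{enumerate}
\end{thm}

The $f_j$ are irreducible, because factors of semi-invariants are semi-invariants. Two semi-invariants of the same weight are proportional, because there is a dense orbit. So the weights of the $f_j$ are linearly independent, and each irreducible semi-invariant having a weight is proportional to some $f_j$.

\begin{thm}\label{null}
The null cone $Z$ is a complete intersection of codimension $m$ if $\lambda\ge m-1$, and then $\CC[V]$ is free over $\SI(Q,\alpha)$. It is reduced and irreducible if $\lambda\ge m$, and normal if $\lambda\ge m+1$.
\end{thm}

\begin{proof}
The vector $\ddim T$ is sincere, with generic representation $T$. By Theorem~\ref{schofield}, the $c_{S_j}$ are irreducible and pairwise non-proportional on $\Rep(Q,\ddim T)$. Apply Theorem~\ref{main} to $\ddim T$, with $N=\lambda$ and $R=\bigoplus_iT_i^{\lambda_i-\lambda}$. Freeness follows because the $f_j$ form a regular sequence, homogeneous for the positive grading given by \eqref{psg}.
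\end{proof}

\subsection{Small multiplicities}

Below these bounds the dimension of $Z$ can still be computed. Null cones have been counted by means of the Hesselink stratification \cite{CP13}; here inclusion and exclusion suffice.

Let $J\subseteq\{1,\dots,m\}$. Since the quiver of $T^\perp$ has no oriented cycles, the $S_j$ with $j\in J$ can be ordered into an exceptional sequence. Repeated use of Theorem~\ref{schofield}.\eqref{sa} identifies $\bigcap_{j\in J}{}^\perp S_j$ with the category of representations of a quiver $Q_J$ without oriented cycles. This category contains \eqref{generic}; let $\alpha^J$ be its dimension vector over $Q_J$. For a dimension vector $\gamma$ set
\[
(\gamma)_z=\prod_i\prod_{k=1}^{\gamma_i}(1-z^k).
\]

\begin{prp}\label{count}
The lowest term of the power series
\[
\sum_{J\subseteq\{1,\dots,m\}}(-1)^{\#J}\frac{(\alpha)_z}{(\alpha^J)_z}
\]
is $bz^c$, where $c$ is the codimension of $Z$ and $b$ is the number of its components of that codimension.
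\end{prp}

\begin{proof}
Let $V_J\subseteq V$ be the open set where $f_j\ne0$ for all $j\in J$. Its points are the representations of dimension $\alpha$ in $\bigcap_{j\in J}{}^\perp S_j$. They all have dimension vector $\alpha^J$ over $Q_J$, because the embedding of categories preserves the Euler form, which is non-degenerate.

The embedding is exact, so it is the tensor product with a bimodule that is projective over $\CC Q_J$. It is therefore given by an inclusion $\GL(\alpha^J)\subseteq\GL(\alpha)$ and an equivariant morphism $\Rep(Q_J,\alpha^J)\to V_J$. As it is an equivalence onto its image, the morphism
\[
\GL(\alpha)\times^{\GL(\alpha^J)}\Rep(Q_J,\alpha^J)\to V_J
\]
is bijective.

Let $E$ denote the Hodge--Deligne polynomial, and put $q=E(\CC)$ and $z=q^{-1}$. We have $E(\GL(\gamma))=q^{\dim\GL(\gamma)}(\gamma)_z$, and principal $\GL(\gamma)$-bundles are Zariski locally trivial. Hence $E(V_J)=q^{\dim V}(\alpha)_z/(\alpha^J)_z$. By inclusion and exclusion, the series in the statement equals $q^{-\dim V}E(Z)$. The leading term of $E(Z)$ is $bq^{\dim Z}$.
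\end{proof}

\subsection{Rational singularities}

For $k\ge1$ put $\Lambda=\CC[\varepsilon]/(\varepsilon^k)$. The set $Z(\Lambda)$ is a closed subset of the affine space $V(\Lambda)$, namely the jet scheme of order $k-1$. We use Musta\c{t}\u{a}'s theorem \cite[Thm.~0.1]{Mus01}: a complex variety which is locally a complete intersection has rational singularities if and only if all its jet schemes are irreducible.

Set $\mu=\sum_j\dim_\CC S_j$ and $\tau=\max_i\dim_\CC T_i$, and consider the $\Lambda Q$-module
\[
M=\bigoplus_{j=1}^mS_j\otimes\Lambda^2.
\]
As a representation of $Q$ over $\CC$, it is a semisimple object of $T^\perp$.

\begin{lem}\label{hull}
Let $L\subseteq M$ be a $\Lambda Q$-submodule and $\delta=\dim\Ext_Q(T,L)$. Then $\langle\alpha,\ddim L\rangle\le-\lambda\delta$. Moreover, there are $\Lambda$-submodules $K_j\subseteq\Lambda^2$ such that $L'=\bigoplus_jS_j\otimes K_j$ contains $L$ and $\dim_\CC L'/L\le\tau\delta$.
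\end{lem}

\begin{proof}
Put $e_i=\dim\Ext_Q(T_i,L)$. Since $\Hom_Q(T,L)=0$, we have $\langle\alpha,\ddim L\rangle=-\sum_i\lambda_ie_i\le-\lambda\delta$.

Let $L'$ be the smallest subobject of $M$ in $T^\perp$ that contains $L$. Its preimage under multiplication by $\varepsilon$ is another such subobject, so $\varepsilon L'\subseteq L'$. By semisimplicity, $L'$ has the stated form.

Form the universal extension
\[
0\to L\to\tilde L\to\bigoplus_iT_i^{e_i}\to0.
\]
As $T$ is rigid, $\Ext_Q(T,\tilde L)=0$. The inclusion of $L$ extends to a map $\tilde L\to M$, because $\Ext_Q(T,M)=0$. Its image $L''$ is a quotient of $\tilde L$ and a subrepresentation of $M$, so $L''\in T^\perp$. Hence $L'\subseteq L''$, and $\dim_\CC L''/L\le\tau\delta$.
\end{proof}

\begin{thm}\label{rational}
If $\lambda>2\mu\tau$, then $Z$ has rational singularities.
\end{thm}

\begin{proof}
As $\lambda>m$, Theorem~\ref{null} shows that $Z$ is a reduced and irreducible complete intersection. It remains to prove that $Z(\Lambda)$ is irreducible. Let $v=\dim V$ and
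\[
\cI=\{(X,\phi)\mid X\in V(\Lambda),\ \phi\in\Hom_{\Lambda Q}(X,M)\}.
\]
We estimate $\dim\cI$ according to the image $L$ of $\phi$.

Fix $L$ and put $\ell=\ddim L$, with dimensions taken over $\CC$. The surjections $\phi_i\colon\Lambda^{\alpha_i}\to L_i$ form an open subset of an affine space of dimension $\alpha_i\ell_i$. Given $\phi$, the solutions $X_a$ of $\phi_{ta}X_a=M_a\phi_{sa}$ form an affine space of dimension $\alpha_{sa}(k\alpha_{ta}-\ell_{ta})$. So the set of pairs with image $L$ is empty, or irreducible of dimension
\[
kv+\langle\alpha,\ell\rangle\le kv-\lambda\delta.
\]

Next we count the possible $L$, using Lemma~\ref{hull}. Each submodule of $\Lambda^2$ is a $\GL_2(\Lambda)$-translate of $\varepsilon^a\Lambda\oplus\varepsilon^b\Lambda$ with $0\le a\le b\le k$, and these translates form a variety of dimension $b-a$. This is at most $k$, with equality only for the free submodules of rank one. So $L'$ depends on at most $mk$ parameters. Every $\Lambda$-submodule of $M$ has at most $2\mu$ generators, so its maximal submodules depend on at most $2\mu$ parameters. Descending along a composition series of $L'/L$, we see that for given $L'$ and $\delta$ the module $L$ depends on at most $2\mu\tau\delta$ parameters.

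The part of $\cI$ with a given $\delta$ therefore has dimension at most
\[
k(v+m)-(\lambda-2\mu\tau)\delta.
\]
Let $\cI_0$ be the set of pairs whose image is $\bigoplus_jS_j\otimes K_j$ with every $K_j$ free of rank one. The estimates above give
\[
\dim\cI_0\le k(v+m),\qquad\dim(\cI\setminus\cI_0)<k(v+m).
\]
The connected group $\GL_2(\Lambda)^m$ permutes the images occurring in $\cI_0$ transitively, so $\cI_0$ is empty or irreducible.

Now let $W$ be a component of $Z(\Lambda)$, and let $W^\circ$ be the set of its points lying on no other component. Since $Z(\Lambda)$ is defined by $mk$ equations, $\dim W^\circ\ge k(v-m)$. For $X\in Z(\Lambda)$, the space $\Hom_{\Lambda Q}(X,S_j\otimes\Lambda)$ is the kernel of a square matrix over $\Lambda$ with determinant zero. By the Smith normal form it has dimension at least $k$. So the fibre of $\cI$ over $X$ has dimension at least $2mk$, and the preimage of $W^\circ$ in $\cI$ has dimension at least $k(v+m)$. This preimage must then contain a non-empty open subset of $\cI_0$. The sets $W^\circ$ belonging to different components are disjoint, so there is only one component.
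\end{proof}

\subsection{Examples}

Both examples below are castling transforms, in the sense of \cite{SK77}, of spaces whose semi-invariants are evident. The first shows that Theorem~\ref{null} is sharp. It is a variant with double arrows of the subspace quiver, which already shows that no bound works for all quivers at once (cf.~\cite{RZ03}).

\begin{exa}\label{star}
Let $Q$ have vertices $0,1,\dots,m$, with two arrows $j\to0$ for each $j\ge1$. Put $\alpha_0=4m-1$ and $\alpha_j=2$. A representation is a linear map
\[
x\colon\Mat_{2\times2}(\CC)^m\to\CC^{4m-1}.
\]
The signed maximal minors of $x$ form a tuple of matrices $(B_1,\dots,B_m)$. If $x$ is surjective, which holds outside codimension $2$, this tuple spans the kernel and determines $x$ up to $\SL_{4m-1}(\CC)$. The group $\GL_2(\CC)^m$ acts simply transitively on the tuples of invertible matrices. So $\alpha$ is prehomogeneous with $r=1$, and $f_j=\det B_j$. In particular $f_j$ has weight $\det^2$ at the vertex $0$.

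On $\Rep(Q,N\alpha)$ the $f_j$ have the same weights. By the first fundamental theorem for the special linear group, each $f_j$ is a quadratic form in the maximal minors of the $N(4m-1)\times4mN$ matrix $x$. These minors define a variety $Y$ of codimension $N+1$, along which all $f_j$ and all $df_j$ vanish. Consequently $Z(Q,N\alpha)$
\begin{enumerate}
\item has codimension less than $m$ if $N=m-2$,
\item is non-reduced along its component $Y$ if $N=m-1$,
\item is singular along its divisor $Y$, hence not normal, if $N=m$.
\end{enumerate}
\end{exa}

The second example shows that the bound in Theorem~\ref{rational} has to depend on $T$.

\begin{exa}\label{three}
Let $Q$ be the quiver $0\to1\rightrightarrows2$, and for $a\ge2$ let
\[
\alpha=(a^2-1,\ a^2,\ a(a+1)).
\]
On the Kronecker subquiver the generic representation is $P\otimes\CC^a$, where $P$ is the exceptional representation of dimension $(a,a+1)$. The maximal minors of the map $X_0\to X_1=P_1\otimes\CC^a$ form a covector $\xi$, which we view as an $a\times a$ matrix. The automorphism group $\GL_a(\CC)$ of $P\otimes\CC^a$ acts simply transitively on the invertible $\xi$. So $\alpha$ is prehomogeneous, with $r=1$ and $m=2$.

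The weights of $f_1$ and $f_2$ are linearly independent and orthogonal to $\alpha$, so they cannot both vanish at the vertex $0$. Say $f_1$ has degree $e>0$ in the maximal minors of $X_0\to X_1$. Fixing the Kronecker part to be $P\otimes\CC^a$ turns $f_1$ into a non-zero $\SL_a(\CC)$-invariant form of degree $e$ in $\xi$. This is a constant times a power of $\det\xi$, so $e\ge a$.

Now let $3\le N\le a-2$. By Theorem~\ref{null}, $Z=Z(Q,N\alpha)$ is a normal complete intersection of codimension $2$. On $V=\Rep(Q,N\alpha)$, the semi-invariant $f_1$ again has degree $e$ in the maximal minors of $X_0\to X_1$. These define a variety $Y$ of codimension $N+1$.

Take $\Lambda=\CC[\varepsilon]/(\varepsilon^a)$. The points of $V(\Lambda)$ lying over $Y$ form a subvariety of codimension $N+1$ which contains $0$, and $f_1$ vanishes on it. The condition $f_2=0$ adds $a$ equations. So $Z(\Lambda)$ has a component of codimension at most $N+1+a<2a$. The jets over the smooth locus of $Z$ form a non-empty open subset of $Z(\Lambda)$, of codimension $2a$ in $V(\Lambda)$. Thus $Z(\Lambda)$ is reducible, and $Z$ does not have rational singularities.
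\end{exa}

\end{document}
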